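\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\def\G{\Gamma}
\def\a{\alpha}
\def\b{\beta}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\def\Z{\mathbb{Z}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\sm{\smallsetminus}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newenvironment{proof}{\par\medskip\noindent{\it Proof.}~}{\hfill $\square$\par\medskip}

\title{The Freiheitssatz for surface groups and limit groups: relators of arbitrary exponent sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that a limit group splits over an abelian subgroup which is malnormal in the vertex groups. We prove that the vertex groups embed in a one-relator quotient whenever the length of the relator exceeds the absolute value of its exponent sum. This inequality is best possible, and earlier results required exponent sum $0$ or $\pm1$. If the splitting is $1$-acylindrical, then the remaining relators also satisfy the Freiheitssatz unless an associated subgroup has Euler characteristic $-1$. For an orientable surface, it follows that every failure comes from a covering by a once-punctured torus.
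\end{abstract}

\section{Introduction}

By the Freiheitssatz of Magnus \cite{Mag}, a free factor of a free group $F$ embeds in $F/N(R)$ unless it contains a conjugate of $R$. (Here $N(R)$ is the normal closure of $R$, and `embeds' will always refer to the natural homomorphism.) One may ask for the same conclusion about the vertex groups of any splitting. For free products it holds when the factors are locally indicable \cite{Bro,How81,Sho}, and more generally when they are left-orderable \cite{CL}. Much less is known when the edge group is nontrivial, and there are counterexamples even for a surface group split along a simple closed curve \cite{Err}.

Let $e$ be an edge in a graph-of-groups decomposition of a group $\G$. Collapsing all the other edges gives the {\em splitting along $e$}, which has one of the forms
$$\G=A\ast_CA',\qquad \G=\<A,t\mid tct^{-1}=\theta(c)~(c\in C)\>,$$
where $\theta:C\to C'$ is an isomorphism between subgroups of $A$. We write $\ell_e(R)$ for the translation length of $R\in\G$ on the Bass-Serre tree of this splitting, and $\sigma_e(R)$ for the exponent sum of $t$ in $R$, with $\sigma_e=0$ for an amalgam. Thus $\ell_e(R)\ge|\sigma_e(R)|$. If $\G$ is a surface group split along a curve $\b$, and $R$ is represented by a curve $\a$, then these two numbers are the geometric and algebraic intersection numbers $i(\a,\b)$ and $\<\a,\b\>$. Extending work of Howie on surfaces \cite{How04,Err}, Howie and Saeed proved the following.

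\begin{Theorem}\label{hs}{\rm\cite[Theorems 3.1 and 4.2]{HS}}
Suppose that $e$ is an edge with cyclic edge group in a $1$-acylindrical decomposition of a limit group $\G$. If $\ell_e(R)>0=\sigma_e(R)$, or if $\ell_e(R)>1=\sigma_e(R)$, then $A$ embeds in $\G/N(R)$.
\end{Theorem}

The first case uses a Magnus induction, and the second uses Klyachko's method \cite{Kly,FR}. Each has since been carried over to other groups. Feldkamp \cite{Fel} treats amalgams of free groups over maximal cyclic subgroups, where the exponent sum is necessarily $0$. Chen \cite{Chen} treats relators of exponent sum $\pm1$ in HNN extensions whose associated subgroups satisfy a relative freeness condition.

Our main result removes the restriction on the exponent sum. It also weakens the hypotheses on the splitting. Call $e$ {\em malnormal} if $C$ is malnormal in $A$ and in $A'$, or, in the HNN case, if $C$ and $C'$ are each malnormal in $A$. Every edge of a $1$-acylindrical graph of groups is malnormal.

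\medskip\noindent{\bf Theorem \ref{mixed}}
{\it Suppose that a limit group $\G$ is split along a malnormal edge $e$ with abelian edge group. If $\ell_e(R)>|\sigma_e(R)|$, then $A$ embeds in $\G/N(R)$.}

\medskip
For every $n\ge1$ there are counterexamples with $\ell_e(R)=|\sigma_e(R)|=n$ (see \S\ref{limgps}), so this theorem finds all the pairs $(\ell_e,\sigma_e)$ that force the Freiheitssatz.

We can also deal with relators for which $\ell_e(R)=|\sigma_e(R)|=n>0$. Up to conjugation and inversion, such a relator is $R=g_1tg_2t\cdots g_nt$ with $g_i\in A$, and we put
$$\G_R=\<C,~g_1t,~\dots,~g_nt\><\G.$$

\medskip\noindent{\bf Theorem \ref{constant}}
{\it Suppose that a limit group $\G$ is split along a nonseparating malnormal edge with nontrivial abelian edge group. If $R=g_1t\cdots g_nt$ is an $m$-th power, where $m,n\ge1$, and $m\chi(\G_R)\le-2$, then $A$ embeds in $\G/N(R)$. In particular, for a $1$-acylindrical splitting, $A$ can fail to embed only if $\chi(\G_R)=-1$ and $R$ is not a proper power.}

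\medskip
On a surface, $\G_R$ is generated by $\b$ together with the arcs into which $\b$ cuts $\a$, each closed up along $\b$. The two theorems combine as follows.

\medskip\noindent{\bf Theorem \ref{surface}}
{\it Let $\a$ be a closed curve and $\b$ a simple closed curve on a closed oriented surface $S$ of genus at least $2$, with $i(\a,\b)>0$. Let $R\in\pi_1(S)$ be represented by $\a$, and let $S_0$ be a component of $S\sm\b$. Then $\pi_1(S_0)$ embeds in $\pi_1(S)/N(R)$ unless all of the following hold:
\begin{enumerate}
\item $i(\a,\b)=|\<\a,\b\>|$;
\item $R$ is not a proper power;
\item the covering of $S$ corresponding to $\G_R$ is a once-punctured torus.
\end{enumerate}
If all three hold and $i(\a,\b)\le2$, then $\pi_1(S_0)$ does not embed.}

\medskip
For larger intersection numbers, both outcomes occur among the curves satisfying these three conditions. We give examples of each, but we do not classify such curves.

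The proofs use neither Magnus induction nor Klyachko's lemma. We order the translates of the axis of $R$, orient the arcs of a picture accordingly, and compute an Euler characteristic. For free groups and free products this strategy is due to Duncan and Howie \cite{DH}, Louder and Wilton \cite{LW}, and Chen and Lodha \cite{CL}; see also \cite{GMW}. Those arguments rely on a greatest and a least occurrence of an edge in the relator. With an infinite edge group, infinitely many axes cross each edge, and none of them need be extreme. We use $L^2$-Betti numbers to find substitutes for the extreme occurrences, and then construct an order that keeps the two kinds of substitute apart.

In \S\ref{limgps} we fix notation and collect the facts we need about limit groups. The substitutes are found in \S\ref{corners}, and in \S\ref{pictures} they are used to give a criterion for the Freiheitssatz. The three theorems are proved in \S\S\ref{mixedsec}, \ref{constsec} and \ref{surfsec}.

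\section{Limit groups}\label{limgps}

By a {\em limit group} we mean a finitely generated, fully residually free group. Finitely generated free groups and the groups of closed orientable surfaces are examples. We shall use the following properties.

\begin{enumerate}
\item[(L1)] Limit groups are torsion-free and have finite classifying spaces. Their finitely generated subgroups are limit groups, and their abelian subgroups are finitely generated \cite{Sela}.
\item[(L2)] A limit group has a total order that is invariant under multiplication on both sides. Indeed it embeds in an unrestricted direct product of free groups, and this can be ordered lexicographically.
\item[(L3)] If $B$ is a nonabelian limit group, then $b_1^{(2)}(B)=-\chi(B)\ge1$. The equality is \cite[Corollary C]{BK}; for the inequality see \cite{Koch} or \cite{Pic}.
\end{enumerate}

A splitting is {\em $1$-acylindrical} if distinct edges of its Bass-Serre tree have trivially intersecting stabilisers. This property is preserved when edges are collapsed, and it implies that every edge is malnormal.

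\medskip\noindent{\bf Example}
Take any $1$-acylindrical HNN splitting with $1\ne a\in C$, and let $R=at^n$ with $n\ge1$. Then $\ell_e(R)=\sigma_e(R)=n$. The elements $a$ and $tat^{-1}$ of $A$ are distinct, but become equal in $\G/N(R)$. So the inequality in Theorem \ref{mixed} cannot be relaxed, whatever the exponent sum. The example in \cite[\S2]{HS} shows that malnormality cannot be omitted either.

\medskip
Call a one-edge splitting {\em admissible} if its vertex groups are limit groups, and its edge is malnormal with nontrivial abelian edge group. When $\G$ is a limit group the first condition follows from the second: the edge group is finitely generated by (L1), and hence so are the vertex groups. From now on, $T$ is the Bass-Serre tree of an admissible splitting of a group $\G$, and $\G_v$, $\G_\eps$ are the stabilisers of a vertex $v$ and an edge $\eps$. Note that $\G$ is torsion-free.

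If $\eps$ is incident at $v$, then by malnormality $\G_\eps$ is the centraliser in $\G_v$ of each of its nontrivial elements. Hence two edges at $v$ either have the same stabiliser, or have stabilisers that meet trivially and do not commute.

Let $R\in\G$ be hyperbolic with axis $L$, and let $\cL$ be the set of $\G$-translates of $L$, which we refer to as {\em axes}. A {\em corner} is a pair $(M,v)$, where $M\in\cL$ and $v$ is a vertex of $M$. Its {\em type} is its $\G$-orbit. The corner is {\em rigid} if the two edges of $M$ at $v$ have different stabilisers. By malnormality, this is so whenever these two edges lie in the same $\G_v$-orbit. In a $1$-acylindrical splitting all corners are rigid.

\begin{Lemma}\label{axis}
Suppose that $L$ has a rigid corner. Then the stabiliser of $L$, the stabiliser of either end of $L$, and the centraliser of $R$ all coincide with one infinite cyclic group $\<r\>$, where $r$ is hyperbolic.
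\end{Lemma}

\begin{proof}
Every ray in $L$ passes through a rigid corner, so it is fixed pointwise only by the identity. Hence translation towards an end of $L$ embeds the stabiliser of that end in $\Z$. This stabiliser is therefore generated by a root $r$ of $R$, which preserves $L$ and commutes with $R$. An element reversing $L$ would have order $2$, so the stabiliser of $L$ is $\<r\>$. Finally, the centraliser of $R$ preserves $L$.
\end{proof}

In this situation, the types of corner correspond to the vertices of the finite circuit $\<r\>\backslash L$. The device in the next proof can be found in \cite{ADS}.

\begin{Lemma}\label{orders}
\begin{enumerate}
\item[{\rm(i)}] The edges at each vertex of $T$ can be totally ordered in such a way that $\G$ preserves this family of orders.
\item[{\rm(ii)}] If $\G$ is a limit group and $L$ has a rigid corner, then $\cL$ has a $\G$-invariant total order.
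\end{enumerate}
\end{Lemma}

\begin{proof}
By (L2), each conjugacy class of a limit group has a total order invariant under conjugation. If $\eps$ is an edge at $v$ and $1\ne c\in\G_\eps$, then $g\eps\mapsto gcg^{-1}$ identifies the $\G_v$-orbit of $\eps$ with a conjugacy class of $\G_v$. There are at most two orbits of edges at $v$; if there are two, put one before the other. Do this for one vertex in each $\G$-orbit and translate. This proves (i). For (ii), Lemma \ref{axis} shows that $gL\mapsto gRg^{-1}$ identifies $\cL$ with the conjugacy class of $R$.
\end{proof}

\section{Major and minor corners}\label{corners}

By a {\em cycle} in a graph we mean a nonempty closed path with no repeated edge. The edges counted in the next lemma are analogues of Mineyev's order-essential edges \cite{Min}. The orthogonalisation in its proof follows Linnell's argument for orderable groups \cite{Lin}.

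\begin{Lemma}\label{l2}
Let a countable group $B$ act on a connected graph $\Lambda$ with abelian vertex stabilisers. Suppose that $B$ acts freely on the set $E$ of unoriented edges, with finitely many orbits, and preserves a total order on $E$. Then at least $b_1^{(2)}(B)$ orbits consist of edges that are not the least edge of any cycle.
\end{Lemma}

\begin{proof}
Orient the edges $B$-invariantly. Let $E_0$ be the set of edges that are least in some cycle, and let $p$ and $q$ be the numbers of orbits in $E_0$ and $E$. For each $x\in E_0$ choose, equivariantly, a cycle with least edge $x$, and regard it as a chain
$$z_x=x+(\mbox{a linear combination of edges }y>x)\in\Z E.$$
Let $V\subset\ell^2(E)$ be the closed span of all the $z_x$, and let $V_x$ be the closed span of the $z_y$ with $y>x$. Let $w_x\in V$ be the component of $z_x$ orthogonal to $V_x$. Every vector in $V_x$ vanishes at $x$, so $w_x\ne0$. If $y>x$ then $w_y\in V_x$, so $w_y$ is orthogonal to $w_x$. Also $gw_x=w_{gx}$ for $g\in B$. Hence $x\mapsto w_x/\|w_x\|$ defines an equivariant isometric embedding of $\ell^2(E_0)\cong\ell^2(B)^p$ in $V$. So $V$ has von Neumann dimension at least $p$.

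Let $\cN$ be the group von Neumann algebra of $B$. We use the additive dimension function on $\cN$-modules described in \cite[Chapter 6]{Luck}. If $Q$ is the quotient of $\Z E$ by the span of the $z_x$, then
$$\dim(\cN\otimes_{\Z B}Q)=q-\dim V\le q-p.$$
Let $K$ be the kernel of the augmentation $C_0(\Lambda)\to\Z$. Since $\Lambda$ is connected, the boundary map induces an epimorphism $Q\to K$, so $\dim(\cN\otimes_{\Z B}K)\le q-p$. From $0\to K\to C_0(\Lambda)\to\Z\to0$ we obtain an exact sequence
$$\bigoplus_u H_1(B_u;\cN)\to H_1(B;\cN)\to\cN\otimes_{\Z B}K,$$
where $u$ runs through representatives of the orbits of vertices. The first term has dimension $\sum_ub_1^{(2)}(B_u)$, which is $0$ because each $B_u$ is abelian. Hence $b_1^{(2)}(B)\le q-p$.
\end{proof}

For the rest of this section and the next, assume that $L$ has a rigid corner and that a $\G$-invariant total order on $\cL$ is given.

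For a vertex $v$ of $T$, define a graph $\Lambda_v$ as follows. Its vertices are the edges of $T$ at $v$. Its edges are the axes $M$ through $v$, and $M$ joins the two edges of $T$ that it traverses at $v$. Thus the edges of $\Lambda_v$ correspond to the corners at $v$, and they are totally ordered. By Lemma \ref{axis}, $\G_v$ permutes them freely.

Call a corner $(M,v)$ {\em major} if $M$ is not the least edge of any cycle in $\Lambda_v$, and {\em minor} if it is not the greatest edge of any cycle in $\Lambda_v$. These properties depend only on the type, and a corner may have both. A set $U\subset\cL$ is {\em upward closed} if $M'>M\in U$ implies $M'\in U$.

\begin{Corollary}\label{major}
Let $U\subset\cL$ be upward closed and $\G_v$-invariant. Let $\Lambda$ be a component of the subgraph of $\Lambda_v$ formed by the edges in $U$, and suppose that $\Lambda$ contains a rigid corner. Then the stabiliser $B$ of $\Lambda$ in $\G_v$ is a nonabelian limit group, and $\Lambda$ contains major corners of at least $-\chi(B)\ge1$ different types. The same holds with `downward' and `minor' in place of `upward' and `major'.
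\end{Corollary}

\begin{proof}
An element of $\G_v$ that carries some vertex or edge of $\Lambda$ into $\Lambda$ belongs to $B$. So different $B$-orbits of edges of $\Lambda$ have different types, and are finite in number. Also the stabiliser in $B$ of a vertex $\eps$ of $\Lambda$ is $\G_\eps$. Thus $B$ acts on a connected graph with finite quotient and finitely generated vertex stabilisers. It is therefore finitely generated, and so a limit group. It is nonabelian because $\Lambda$ contains a rigid corner.

Since $U$ is upward closed, a cycle of $\Lambda_v$ whose least edge is in $\Lambda$ lies entirely in $\Lambda$. Now apply Lemma \ref{l2} and (L3). For the last statement, reverse the order.
\end{proof}

\section{Pictures}\label{pictures}

In this section we show that a sufficient supply of major and minor corners implies the Freiheitssatz. A {\em threshold} is a family of upward closed sets $U_v\subset\cL$, indexed by the vertices of $T$, such that $U_{gv}=gU_v$ for all $g\in\G$. A corner $(M,v)$ is {\em above} the threshold if $M\in U_v$, and {\em below} it otherwise. This again depends only on the type.

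\begin{Proposition}\label{criterion}
Suppose that $N(R)\cap\<r\>=\<R\>$, and that one of the following holds:
\begin{enumerate}
\item[{\rm(a)}] the circuit $\<R\>\backslash L$ has at least two vertices of major type and at least two of minor type;
\item[{\rm(b)}] there is a threshold with a major corner above it and a minor corner below it.
\end{enumerate}
Then $N(R)$ meets every vertex stabiliser trivially.
\end{Proposition}

\begin{proof}
Suppose not. Consider all expressions $k=y_1\cdots y_n$ in which $k\ne1$ fixes a vertex of $T$ and each $y_i$ is conjugate to a nonzero power of $R$, and choose one with $n$ least. Let $P$ be a disc with $n$ holes. Map $\pi_1(P)$ to $N(R)$ so that the inner boundary circles represent the $y_i$ and the outer one represents $k$.

Suppose that a simple closed curve in $P$ surrounds exactly $j$ holes and represents $g\in N(R)$. Then $g$ is a product of $j$ conjugates of elements $y_i^{\pm1}$, while $k$ is a product of a conjugate of $g^{\pm1}$ and $n-j$ conjugates of elements $y_i^{\pm1}$. The minimality of $n$ has two consequences.
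\begin{enumerate}
\item[(1)] If $0<j<n$, then $g$ fixes no vertex. (Use the expression for $g$ if $g\ne1$, and the expression for $k$ if $g=1$.)
\item[(2)] If $j\ge2$, then $g$ stabilises no axis. (Otherwise $g$ is conjugate to an element of $N(R)\cap\<r\>=\<R\>$, and the expression for $k$ has fewer than $n$ factors.)
\end{enumerate}

\medskip\noindent{\it The picture.}
Choose a $\pi_1(P)$-equivariant map $f:\widetilde P\to T$ from the universal cover, as follows. Each line over an inner boundary circle is mapped homeomorphically onto the axis of the corresponding conjugate of $y_i$. Each line over the outer circle is mapped to a vertex. Since $T$ is contractible, this extends to $\widetilde P$, and we may take $f$ to be transverse to the midpoints of the edges. The preimage of the midpoints projects to a compact $1$-manifold in $P$. Its components that are not closed will be called {\em arcs}.

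Regard $P$ as a subset of the sphere. The holes and the arcs are then the vertices and edges of a graph $\Theta$ in the sphere. The ends of the arcs cut the inner boundary circles into segments, which we call {\em angles}. A lift of an angle is mapped by $f$ onto the part of an axis $M$ within distance $\frac12$ of a vertex $v$, so it determines a corner $(M,v)$. The type of this corner depends only on the angle. The types of the angles around any hole are found by going round $\<R\>\backslash L$ a nonzero number of times.

A boundary curve of a thin regular neighbourhood of $\Theta$ misses the $1$-manifold. So each of its lifts is mapped within distance $\frac12$ of a single vertex $v$, and the curve represents an element fixing a vertex. If $\Theta$ were disconnected, then one of these curves would surround some but not all of the holes, contrary to (1). Hence $\Theta$ is connected, and its faces are discs. One of them, the {\em outer} face, contains the outer boundary circle. The others lie in $P$, and we call them {\em inner}.

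\medskip\noindent{\it Distinct axes.}
Let $\delta$ be an arc, or a simple path across an inner face joining the midpoints of two different angles. (The midpoint of an angle is the point whose lifts are sent to vertices.) We claim that the two boundary lines joined by a lift of $\delta$ are mapped to different axes.

The ends of the lift are different points with the same image under $f$, so they lie on different boundary lines. In particular, $\delta$ is not parallel into a boundary circle. Let $W$ be the union of $\delta$ and the one or two boundary circles that it meets. It follows that the outermost boundary curve of a regular neighbourhood of $W$ surrounds at least two holes. Now $\pi_1(W)$ is generated by the stabilisers of the two lines together with, if there is only one circle, an element carrying one line to the other. If both lines were mapped to the same axis, then the image of $\pi_1(W)$ would stabilise that axis, contrary to (2). This proves the claim.

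We may therefore orient each arc from the smaller of its two axes to the larger. Since the order is invariant, the choice of lift does not matter. Along a lift of the boundary of any face we meet a sequence of corners $(M_i,v)$, all at one vertex $v$. For an inner face the lift is closed, and by the claim the $M_i$ are distinct, so they form a cycle in $\Lambda_v$.

\medskip\noindent{\it The count.}
Call an angle {\em outward} if both of its bounding arcs point away from it, {\em inward} if both point towards it, and {\em mixed} otherwise. The outward and inward angles of a face are the local minima and the local maxima of the sequence $(M_i)$. So they alternate around each face $F$; let $j(F)$ be the number of each. By considering the least and greatest edges of a cycle, we see that
\begin{enumerate}
\item[(3)] every inner face has an outward angle that is not major, and an inward angle that is not minor.
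\end{enumerate}
The number of mixed angles at a vertex $x$ of $\Theta$ is even, say $2d(x)$. There are twice as many angles as arcs, so the number of arcs is $\sum d(x)+\sum j(F)$. Let $s$ be the number of vertices with $d(x)=0$, that is, the number of sources and sinks. Euler's formula gives
$$2=\sum_x(1-d(x))+\sum_F(1-j(F))\le s-\sum_F(j(F)-1).$$
We shall reach a contradiction by showing that
$$s\le1+\sum_F(j(F)-1).\eqno(*)$$

In case (a), mark two major angles at each source and two minor angles at each sink. The former are outward and the latter inward. By (3), an inner face $F$ has at most $2j(F)-2$ marked angles, while the outer face $F_0$ has at most $2j(F_0)$. There are $2s$ marks in all, and $(*)$ follows.

In case (b), mark at each source one major angle above the threshold, and at each sink one minor angle below it. Consider the cyclic sequence of the $2j(F)$ outward and inward angles of any face $F$. As we pass from an outward angle to either of its neighbours in this sequence, the axes $M_i$ increase. Since $U_v$ is upward closed, the neighbours of a marked outward angle are above the threshold, and so are unmarked. Thus no two consecutive terms are marked. Hence $F$ has at most $j(F)$ marked angles, with equality only if all its outward angles or all its inward angles are marked. By (3), equality is impossible for an inner face. There are $s$ marks in all, and again $(*)$ follows.
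\end{proof}

\section{Mixed signs}\label{mixedsec}

For an HNN extension, the condition $\ell_e(R)>|\sigma_e(R)|$ says that both $t$ and $t^{-1}$ occur in a cyclically reduced form of $R$. In this section we use it to construct a threshold. We need a version of a construction of Dicks and \v{S}uni\'c \cite{DS}.

\begin{Lemma}\label{treeorder}
Suppose that the edges at each vertex of a tree are totally ordered. Then any set of vertices at even distances from one another has a total order, which is natural with respect to isomorphisms of trees preserving the given orders.
\end{Lemma}

\begin{proof}
At each interior vertex of the geodesic from $x$ to $y$, count $+1$ if the incoming edge precedes the outgoing edge, and $-1$ otherwise. Let $\tau(x,y)$ be the total. For distinct $x,y$ in the given set, $\tau(x,y)=-\tau(y,x)$ is odd. Declare that $x<y$ if $\tau(x,y)>0$. For distinct $x,y,z$, all the contributions to $\tau(x,y)+\tau(y,z)+\tau(z,x)$ cancel in pairs, except those at the median of $x,y,z$, and these add up to $\pm1$. So $\tau(x,y)\ge1$ and $\tau(y,z)\ge1$ imply $\tau(x,z)\ge1$.
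\end{proof}

\begin{Proposition}\label{threshold}
Suppose that $\G$ is an admissible HNN extension and that $\ell_e(R)>|\sigma_e(R)|$. If $\sigma_e(R)=0$, suppose also that $\G$ is a limit group. Then there exist a $\G$-invariant total order on $\cL$ and a threshold, with a rigid corner above it and a rigid corner below it.
\end{Proposition}

\begin{proof}
Define the {\em height} of the vertex $gA$ of $T$ to be $h(gA)=\sigma_e(g)$. Heights of adjacent vertices differ by $1$, and $h(gv)=h(v)+\sigma_e(g)$. The edges that ascend from $v$ form one $\G_v$-orbit, as do those that descend. Hence the corner at any local maximum or local minimum of $h$ on $L$ is rigid. By hypothesis $h$ is not monotone on $L$, so rigid corners exist and Lemma \ref{axis} applies.

First suppose that $\sigma_e(R)=0$. Then $h$ is bounded on each axis $M$; let $\mu(M)$ be its maximum. Order $\cL$ by the value of $\mu$, breaking ties with Lemma \ref{orders}(ii), and put $U_v=\{M:\mu(M)>h(v)\}$. The corner at a lowest vertex of $L$ is above this threshold, and the corner at a highest vertex is below it.

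\medskip
Now suppose that $\sigma_e(R)\ne0$. A {\em basin of level $n$} is a component of the subforest of $T$ spanned by the vertices of height at most $n$. The {\em children} of a basin of level $n+1$ are the basins of level $n$ that it contains. We begin by ordering the children of each basin.

Order the edges at each vertex as in Lemma \ref{orders}(i). By Lemma \ref{treeorder}, this orders the vertices of any given height. Let $Y$ be a basin of level $n+1$, and form a tree $\bar Y$ by shrinking each child of $Y$ to a point. Every edge of $\bar Y$ joins a child to a vertex of height $n+1$. The edges at a vertex of height $n+1$ are already ordered. Order the edges at a child according to their endpoints of height $n$, and those with a common such endpoint by the order at that vertex. Lemma \ref{treeorder}, applied to $\bar Y$, now orders the children of $Y$. By naturality, $\G$ preserves this family of orders.

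Each axis $M$ has exactly one end along which $h\to-\infty$, its {\em lower end}. By Lemma \ref{axis}, different axes have different lower ends. For each $n$, let $Y_n(M)$ be the basin of level $n$ that contains a ray to the lower end of $M$. Given $M\ne M'$, let $p$ be the greatest height on the line joining their lower ends. Then $Y_n(M)=Y_n(M')$ if and only if $n\ge p$. So $Y_{p-1}(M)$ and $Y_{p-1}(M')$ are different children of one basin, and we order $M,M'$ as these children are ordered. This lexicographic rule defines a $\G$-invariant total order on $\cL$.

For a vertex $v$, put
$$J_v=\{M\in\cL: v\in Y_{h(v)}(M)\}.$$
Then $J_{gv}=gJ_v$. The members of $J_v$ have the same basins at all levels $n\ge h(v)$. So an axis outside $J_v$ is either greater than all of them or less than all of them. If $v$ lies on $L$, then $L\in J_v$ if and only if no vertex on the ray from $v$ to the lower end of $L$ is higher than $v$.

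Travel along $L$ away from its lower end, and choose a vertex $w$ at which the next step is a descent. Among the vertices up to and including $w$, let $v_0$ be the last one of greatest height. Then $v_0$ is a local maximum of $h$ on $L$, and $L\in J_{v_0}$. Let $v_1$ be the next local minimum, which exists since $h\to+\infty$. Then $L\notin J_{v_1}$. The set $J_{v_1}$ is nonempty, being a translate of $J_{v_0}$. Reversing the order on $\cL$ if necessary, we may assume that $L$ is greater than every member of $J_{v_1}$. Put
$$U_v=\{M\in\cL: M>M'\mbox{ for all }M'\in J_v\}.$$
This is a threshold. The rigid corner $(L,v_1)$ is above it, and the rigid corner $(L,v_0)$ is below it.
\end{proof}

\begin{Theorem}\label{mixed}
Suppose that a limit group $\G$ is split along a malnormal edge $e$ with abelian edge group. If $\ell_e(R)>|\sigma_e(R)|$, then $A$ embeds in $\G/N(R)$.
\end{Theorem}

\begin{proof}
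For a trivial edge group this is \cite[Proposition 2.1]{HS}, so we may assume that the splitting is admissible. If $e$ separates, then each $\G_v$ is transitive on the edges at $v$, and every corner is rigid. If $e$ does not separate, then there is a rigid corner by Proposition \ref{threshold}. So Lemma \ref{axis} applies in either case. Since $N(R)\subset N(r)$, and $r$ satisfies the same inequality as $R$, we may assume that $R=r$.

If $e$ separates, order $\cL$ by Lemma \ref{orders}(ii). There are two orbits of vertices in $T$, and $L$ meets both. Corollary \ref{major}, with $U=\cL$, gives a major and a minor corner at a vertex of each orbit. Hence condition (a) of Proposition \ref{criterion} holds.

If $e$ does not separate, take the order and the threshold from Proposition \ref{threshold}. Choose a rigid corner $(M,v)$ above the threshold, and apply Corollary \ref{major}, with $U=U_v$, to the component containing it. This gives a major corner above the threshold. In the same way, the downward closed sets $\cL\sm U_v$ give a minor corner below it. Hence condition (b) holds.

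In both cases Proposition \ref{criterion} shows that $A\cap N(R)=\{1\}$.
\end{proof}

\noindent{\bf Remark}
When $\sigma_e(R)\ne0$, the proof uses only that the splitting is admissible, and $\G$ need not be a limit group. For instance, a finitely generated free group $F$ embeds in $\<F,t\mid tut^{-1}=u',\,R\>$ whenever $u,u'\in F$ generate maximal cyclic subgroups and $\ell_e(R)>|\sigma_e(R)|>0$.

\section{Constant sign}\label{constsec}

We turn to relators in which $t$ occurs with only one sign. Here we use the full strength of the estimate in Corollary \ref{major}.

\begin{Theorem}\label{constant}
Suppose that a limit group $\G$ is split along a nonseparating malnormal edge with nontrivial abelian edge group. If $R=g_1t\cdots g_nt$ is an $m$-th power, where $m,n\ge1$, and $m\chi(\G_R)\le-2$, then $A$ embeds in $\G/N(R)$. In particular, for a $1$-acylindrical splitting, $A$ can fail to embed only if $\chi(\G_R)=-1$ and $R$ is not a proper power.
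\end{Theorem}

\begin{proof}
Taking $g_1t$ as the stable letter does not change $\G_R$, so we may assume that $g_1=1$. Put
$$B=\<C,C',g_2,\dots,g_n\><A.$$
By Britton's Lemma, $\G_R=\<B,t\>$ is an HNN extension of $B$ with associated subgroups $C$ and $C'$. Since $\chi(C)=0$, we have $\chi(\G_R)=\chi(B)$.

Let $v$ be the vertex of $T$ given by the coset $A$, and let $\eps$ be the edge from $t^{-1}v$ to $v$. Then $\G_\eps=C$ and $\G_{t\eps}=C'$. Put $p_0=1$ and $p_i=g_1t\cdots g_it$. The edges $p_0\eps,p_1\eps,\dots,p_n\eps=R\eps$ are consecutive on $L$. So, for $1\le i\le n$, the axis $M_i=p_{i-1}^{-1}L$ is an edge of $\Lambda_v$ joining $\eps$ to $g_it\eps$. Every edge of $\Lambda_v$ is an $A$-translate of some $M_i$.

If no $(M_i,v)$ is rigid, then $g_iC'g_i^{-1}=C$ for all $i$. Hence $C'=C$, each $g_i$ lies in $C$ by malnormality, and $\chi(B)=\chi(C)=0$. If some $(M_i,v)$ is rigid, then $B$ is nonabelian and $\chi(B)\le-1$. So the hypothesis of the first assertion provides a rigid corner. Moreover $\chi(\G_R)\le-1$ for every $1$-acylindrical splitting, so that the second assertion follows from the first.

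Let $\Lambda\subset\Lambda_v$ be the union of the $B$-translates of the $M_i$. Its vertex set is $B\eps\cup Bt\eps$. Each element of $C\cup C'\cup\{g_2,\dots,g_n\}$ carries the connected subgraph $M_1\cup\dots\cup M_n$ to one that meets it, so $\Lambda$ is connected. Since $\eps$ and $t\eps$ lie in different $A$-orbits, the edges of $\Lambda_v$ at $\eps$ are the $cM_i$ with $c\in C$, and those at $t\eps$ are the $c'g_i^{-1}M_i$ with $c'\in C'$. All of these lie in $\Lambda$, so $\Lambda$ is a component of $\Lambda_v$. An element of $A$ preserving $\Lambda$ carries $\eps$ into $B\eps$, and so lies in $B$. Thus $B$ is the stabiliser of $\Lambda$.

Order $\cL$ by Lemma \ref{orders}(ii). By Corollary \ref{major}, with $U=\cL$, there are at least $-\chi(B)$ major types and at least $-\chi(B)$ minor types. An $m$-th root of $R$ lies in $\<r\>$ by Lemma \ref{axis}, so every type occurs at least $m$ times in $\<R\>\backslash L$. Hence condition (a) of Proposition \ref{criterion} holds. Finally, if $r^i\in N(R)$ then $\sigma_e(r^i)$ is a multiple of $\sigma_e(R)\ne0$, so $r^i\in\<R\>$. The proposition therefore applies, and $A\cap N(R)=\{1\}$.
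\end{proof}

With $B$ as in this proof we have $\G=A\ast_B\G_R$. If $B$ embeds in $\G_R/N(R)$, where the normal closure is now taken in $\G_R$, then $\G/N(R)=A\ast_B(\G_R/N(R))$. Hence $A$ embeds in $\G/N(R)$ if and only if $B$ embeds in $\G_R/N(R)$.

\section{Surfaces}\label{surfsec}

For surface groups, the case left over by Theorem \ref{constant} has a geometric description.

\begin{Theorem}\label{surface}
Let $\a$ be a closed curve and $\b$ a simple closed curve on a closed oriented surface $S$ of genus at least $2$, with $i(\a,\b)>0$. Let $R\in\pi_1(S)$ be represented by $\a$, and let $S_0$ be a component of $S\sm\b$. Then $\pi_1(S_0)$ embeds in $\pi_1(S)/N(R)$ unless all of the following hold:
\begin{enumerate}
\item $i(\a,\b)=|\<\a,\b\>|$;
\item $R$ is not a proper power;
\item the covering of $S$ corresponding to $\G_R$ is a once-punctured torus.
\end{enumerate}
If all three hold and $i(\a,\b)\le2$, then $\pi_1(S_0)$ does not embed.
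\end{Theorem}

\begin{proof}
The splitting of the limit group $\G=\pi_1(S)$ along $\b$ is $1$-acylindrical, with infinite cyclic edge group $C=\<a\>$. Suppose that $A=\pi_1(S_0)$ does not embed. Theorem \ref{mixed} gives the first condition. Theorem \ref{constant} then gives the second, and shows that $\chi(\G_R)=-1$. The corresponding covering surface is orientable, so it is a once-punctured torus or a thrice-punctured sphere. Since $\G_R$ contains $R$ and $a$, both $\a$ and $\b$ lift to closed curves in it. Every edge of $L$ is a $\G_R$-translate of $\eps$, so these lifts have algebraic intersection number $\pm i(\a,\b)\ne0$. Hence the covering is not planar, and the third condition holds.

Conversely, suppose that the three conditions hold, and keep the notation of \S\ref{constsec}. Then $\G_R$ is free of rank $2$, and $\chi(B)=-1$. Put $b=tat^{-1}$. If $i(\a,\b)=1$, then $R=t$, and the distinct elements $a,b\in A$ become equal in the quotient.

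If $i(\a,\b)=2$, then $R=tg_2t$ and $B=\<a,b,g_2\>$. In $G=\G_R/N(R)$ we have $t^2=g_2^{-1}$, and conjugation by $t$ sends $a,b,g_2$ to $b,g_2^{-1}ag_2,g_2$ respectively. So the image $\bar B$ of $B$ has index at most $2$ in $G$. Since $R$ is not a proper power, the two-generator, one-relator presentation of $G$ is aspherical \cite[Chapter III]{LS}. Hence $\chi(G)=0$, and so $\chi(\bar B)=0\ne\chi(B)$. Thus $B$ does not embed in $G$, and $A$ does not embed in $\G/N(R)$.
\end{proof}

\noindent{\bf Example}
Let $t$ be represented by a simple closed curve meeting $\b$ once, so that $\<a,t\>$ is the group of an embedded punctured torus. The relators $at^n$ of \S\ref{limgps} satisfy the three conditions, and the Freiheitssatz fails for them. The relator
$$R=ata^2ta^3t\cdots a^{100}t$$
also satisfies the conditions, with $\G_R=\<a,t\>$ and $B=\<a,tat^{-1}\>$. As a word in $a$ and $t$ it has length $5150$, and its pieces have length at most $201$, so it satisfies the small cancellation condition $C'(1/6)$. By Greendlinger's Lemma \cite[Chapter V]{LS}, every nontrivial reduced word in its normal closure in $\<a,t\>$ has a subword $(ta^it)^{\pm1}$. But the exponents of $t$ alternate in sign in a reduced word belonging to $B$. So $B$ embeds in $\G_R/N(R)$, and the Freiheitssatz holds for $R$.

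\end{document}
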